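\documentclass[12pt]{article}
\usepackage{amsthm, amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{conj}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{pathlemma}{Path Lemma}

\begin{document}
\title{A short proof that regular graphs of odd degree are antimagic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is antimagic if its $m$ edges can be numbered $1,\ldots,m$ so that no
two vertices have the same sum of incident numbers. Cranston, Liang, and Zhu
showed that regular graphs of odd degree at least 3 are antimagic. We give a
shorter, self-contained proof. It keeps their ordering of the edges by distance
from a root, but replaces the trail decomposition and its case analysis with one
exchange and an induction that labels two edges of a path at a time.
\end{abstract}

\section{Introduction}
The entries of a magic square can be read as labels on the edges of a complete
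bipartite graph, with one vertex for each row and one for each column. The
labels then add up to the same number at every vertex. Antimagic labelings ask
for the opposite extreme.

All our graphs are finite and simple. To \emph{label} a graph with $m$ edges is
to assign the integers $1,\ldots,m$ bijectively to its edges. The \emph{vertex
sum} $s(v)$ is the total of the labels at $v$. A labeling in which no vertex sum
is repeated is \emph{antimagic}, and so is a graph that admits one. The study of
these graphs began with a conjecture of Hartsfield and Ringel.

\begin{conj}[\cite{HR90}]
The only connected graph that is not antimagic is $K_2$.
\end{conj}

Alon, Kaplan, Lev, Roditty, and Yuster~\cite{AKLRY04} verified this for
$n$-vertex graphs of minimum degree at least $C\log n$, where $C$ is an absolute
constant, and Eccles~\cite{Ecc16} showed that a large constant average degree is
enough. Two recent preprints go much further, by considerably longer arguments
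than the one given here. Deng and Yu~\cite{DY26} use polynomial and lattice-path
methods to treat all graphs of minimum degree at least 7. Gao and
Shan~\cite{GS26} use probabilistic methods to treat all connected graphs with at
least $10^{795}$ vertices.

For regular graphs, Cranston~\cite{Cra09} settled the bipartite case, and Liang
and Zhu~\cite{LZ14} the cubic case. Cranston~\cite{Cra13} extended the method of
Liang and Zhu to every odd degree $k\ge 3$; the journal version is by Cranston,
Liang, and Zhu~\cite{CLZ15}. More elaborate forms of that argument, due to
Chang, Liang, Pan, and Zhu~\cite{CLPZ16} and to B\'erczi, Bern\'ath, and
Vizer~\cite{BBV15}, handle even degree.

The framework of these last proofs comes from~\cite{LZ14,Cra13}, and we use it
too. Edges closer to a root get larger labels, and one edge is reserved at each
other vertex to break ties within its distance layer. The difficulty is to
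separate the sums in consecutive layers. For this, the proof in~\cite{Cra13}
decomposes the unreserved edges between two layers into open trails with
distinct ends, by repeatedly splicing, opening, and merging trails. It then uses
separate labeling patterns for two kinds of even trail and for pairs of odd
trails, with a possible odd trail left over. Finally, it accounts for the ends of
trails by a parity argument.

In this note, we prove the odd-degree theorem without that machinery. We pair up
\emph{all} the unreserved edges at each vertex, regardless of where they lead,
and split the vertex accordingly. One exchange, adapted from the opening move
in~\cite{Cra13}, shows that a splitting with fewest components has only paths
between consecutive layers. As in the earlier proofs, small labels are then
matched with large ones, but a single rule now applies to every path, whatever
its length and wherever it ends.

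\section{Main Result}
A \emph{leaf} is a vertex of degree 1. We write $[a,b]$ for the set of integers
$j$ with $a\le j\le b$; this interval is empty when $b=a-1$. We first show how to
label paths.

\begin{pathlemma}
Let $H$ be a disjoint union of paths, with bipartition $(U,W)$ and with $b-a+1$
edges. There is a bijection from $E(H)$ to $[a,b]$ such that the two labels at
each vertex of degree 2 have sum at most $a+b$ if the vertex is in $U$, and at
least $a+b$ if it is in $W$.
\end{pathlemma}

\begin{proof}
We use induction on the number of edges. If no vertex has degree 2, then any
bijection works. Otherwise $H$ contains a path $xyz$ in which $x$ is a leaf of
$H$. Put the labels $a$ and $b$ on these two edges, with $yz$ getting $a$ if
$z\in U$ and $b$ if $z\in W$. The sum at $y$ is exactly $a+b$, and the condition
at $z$ holds whichever label goes on its other edge, if it has one. Now delete
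$xy$ and $yz$, and label the remaining edges from $[a+1,b-1]$ by induction. Since
$(a+1)+(b-1)=a+b$, this takes care of all other vertices.
\end{proof}

\begin{maintheorem}
If $k\ge 3$ is odd, then all $k$-regular graphs are antimagic.
\end{maintheorem}

\begin{proof}
Let $G$ be $k$-regular, with $k=2t+1$. We may assume that $G$ is connected.
Indeed, shifting antimagic labelings of the components into disjoint intervals
keeps the sums distinct within each component, and a vertex whose $k$ labels lie
in a lower interval has a smaller sum than one whose $k$ labels lie in a higher
interval.

Fix a root $r$, and let $V_0=\{r\},V_1,\ldots,V_q$ be the layers of vertices at
distance $0,1,\ldots,q$ from $r$. An \emph{up-edge} of $v\in V_i$ is an edge from
$v$ to $V_{i-1}$. Every vertex other than $r$ has one.

\medskip\noindent\emph{Splitting the vertices.}
At each $v\ne r$, reserve an up-edge $\sigma(v)$ and divide the other $2t$ edges
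into $t$ pairs. Split $v$ into $t+1$ copies: a leaf incident to $\sigma(v)$, and
a vertex of degree 2 for each pair. Split $r$ into $k$ leaves. The resulting graph
$F$ has the same edges as $G$, and its components are paths and cycles. Make all
these choices so that $F$ has as few components as possible.

Then \emph{no up-edge lies on a cycle of $F$}. For suppose that an up-edge $e$ of
$v$ lies on a cycle $C$. The component $P$ containing $\sigma(v)$ is a path that
ends at the leaf copy of $v$. Exchange the roles of $e$ and $\sigma(v)$ at $v$, so
that $e$ is reserved and the old reserved edge takes its place in its pair. This
cuts $C$ open and joins it to the end of $P$. So $C$ and $P$ become a single path,
contradicting the choice of $F$.

\medskip\noindent\emph{Labeling the edges.}
For $1\le i\le q$, let $A_i$ be the set of edges inside $V_i$, let
$S_i=\{\sigma(v):v\in V_i\}$, and let $B_i$ be the set of all other edges between
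$V_i$ and $V_{i-1}$. Allot consecutive intervals of labels, from smallest to
largest, to the sets
\[
A_q,\ B_q,\ S_q,\quad A_{q-1},\ B_{q-1},\ S_{q-1},\quad\ldots,\quad A_1,\ B_1,\ S_1.
\]
Write $[a_i,b_i]$ for the interval allotted to $B_i$, where $a_i-1$ is the number
of edges in earlier sets. We label the sets in the order listed. Label $A_i$
arbitrarily. The edges of $B_i$ are up-edges, so in $F$ they form a disjoint union
of paths. Label them by the Path Lemma, with the copies of vertices of $V_i$ in
$U$ and those of $V_{i-1}$ in $W$. When we reach $S_i$, each $v\in V_i$ has
$\sigma(v)$ as its only unlabeled edge; let $p(v)$ be the total of the labels on
its $t$ pairs. Give increasing labels to the edges $\sigma(v)$ of $S_i$, in
nondecreasing order of $p(v)$.

\medskip\noindent\emph{Comparing the sums.}
Let $u\in V_i$ and $w\in V_{i-1}$, where $2\le i\le q$. Each pair at $u$ has sum
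at most $a_i+b_i$. If both its edges are in $B_i$, this comes from the Path Lemma.
Otherwise, since every paired edge at $u$ is in $B_i$ or an earlier set, one label
is less than $a_i$ and the other is at most $b_i$. Symmetrically, every edge at
$w$ is in $B_i$ or a later set, so each pair at $w$ has sum at least $a_i+b_i$.
Thus
\begin{equation}\label{layers}
p(u)\le t(a_i+b_i)\le p(w).
\end{equation}

Now list the vertices $v\ne r$ in increasing order of the label on $\sigma(v)$.
This list runs through $V_q,\ldots,V_1$ in turn. Along it, $p(v)$ never decreases:
within a layer by construction, and between layers by~\eqref{layers}. Since $s(v)$
is $p(v)$ plus the label on $\sigma(v)$, the vertex sums strictly increase along
the list. Finally, the edges at $r$ form $S_1$ and carry the $k$ largest labels.
Every other vertex meets at most one of these edges, so $s(r)$ exceeds all the
other sums.
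\end{proof}

The minimal choice of $F$ does not stand in the way of an efficient algorithm. One
can start with any splitting and perform the exchange as long as some up-edge lies
on a cycle. Each exchange removes a component, so the whole construction takes
polynomial time, as does the one in~\cite{Cra13}.

\end{document}
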